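\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bm}{\mathbf m}
\newcommand{\cT}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sep}{\mathsf s}

\begin{document}

\title[Quantum $Q$-system solutions as positive path sums]{Quantum $Q$-system solutions as positive path sums, for all nodes and all symmetrizable Cartan matrices}
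\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write every solution $R_{i,n}$ of the quantum $Q$-system of a symmetrizable Cartan matrix as a cancellation-free sum over paths, in terms of any admissible initial data. This proves quantum Laurent positivity for these systems, including those whose exchange matrix is not skew-symmetric. In type $A_r$ each path contributes a single explicit monomial, and for $i=1$ the sum reduces to Di Francesco's $q$-multinomial series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

$Q$-systems are discrete evolution equations whose steps are cluster mutations, and whose admissible initial data are clusters. Their solutions $R_{i,n}$ carry a node $i$ of a Dynkin diagram and a time $n\in\Z$. In the commuting $A_r$ case they are partition functions of non-intersecting paths \cite{DFK09,DF10}. For a general symmetrizable Cartan matrix, the commuting evolution is a factorization dynamics on a Coxeter double Bruhat cell, as shown in \cite{GSV} for type $A$ and in \cite{W} in general. The non-symmetric Cartan matrices of finite type give the twisted $Q$-systems.

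Quantum cluster algebras \cite{BZ} provide a deformation of all these systems \cite{DFK10,DFK14,Lin}, for which fewer explicit solutions are available. In type $A_r$, a non-commutative continued fraction for the variables $R_{1,n}$ was found in \cite{DFK10}. Di Francesco expanded it into products of $q$-multinomial coefficients, for all admissible initial data \cite[Theorem 3.12]{DF11}. That theorem concerns only the first node. The other nodes of $A_r$ can be reached by a quantum determinant \cite{DFK17}, at the price of signs.

Positivity of the coefficients has since been proved by Davison for all skew-symmetric quantum cluster algebras \cite{Dav}. This covers the $Q$-systems with symmetric Cartan matrix, though without a combinatorial formula. In the skew-symmetrizable case there are positivity results for orbifolds \cite{Hu}, for certain seeds of quantum unipotent coordinate rings \cite{KKOP}, and in rank three \cite{Ta}, the last relying on an announced result for mutation-acyclic seeds. We know of no earlier proof for the $Q$-systems with non-symmetric Cartan matrix, whose rank is $2r\geq4$.

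Here we remove the restrictions on both the node and the type. Our main result, Theorem \ref{main}, expresses $R_{i,n}$ as a finite sum over paths in the root lattice, for any symmetrizable Cartan matrix and any admissible initial data. A path contributes a Laurent monomial, an explicit power of the quantum parameter, and a matrix element in a highest weight module. These matrix elements are positive, so Laurent positivity follows in all types (Corollary \ref{pos}). In type $A_r$ they equal $0$ or $1$, which gives a purely combinatorial formula at every node (Theorem \ref{typeA}). At the first node we resum it and recover the theorem of \cite{DF11} (Theorem \ref{first}). At other nodes the coefficients are in general not products of $q$-binomials (Example \ref{nonprod}). We do not treat clusters outside the $Q$-system, nor the $Q$-systems of untwisted non-simply-laced type or of type $A_{2r}^{(2)}$, which have a different form.

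Several ideas in the proof come from earlier work. Rearranging a matrix product under mutation, and absorbing its ends into a highest weight vector, is the method of \cite{DF10}, quantized for $A_1$ in \cite{DFK11}. The interpretation of a mutation as the exchange of a raising and a lowering operator is due to Fock and Goncharov \cite{FG06}, and underlies \cite{W}. For related quantum constructions see \cite{BR,GS}. Positivity of the matrix elements is a consequence of the Kang--Kashiwara theorem \cite{KK}. Our contribution is to find non-commuting path weights, the same at each time step, for which the rearrangement closes in every highest weight module and for all initial data.

\section{The quantum $Q$-system: definitions}

\subsection{The system}

Let $C=(c_{ij})_{i,j\in I}$, $I=[1,r]$, be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_ic_{ij}=d_jc_{ji}$. We fix a lattice $P=\bigoplus_{j\in J}\Z\om_j$, with $J\supseteq I$ finite, and linearly independent elements $\al_i=\sum_{j\in J}c_{ji}\om_j$ $(i\in I)$. We also fix a symmetric $\Q$-valued bilinear form $\mu\cdot\nu$ on $P$ such that
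$$\al_i\cdot\om_j=d_i\de_{ij}\qquad(i\in I,\ j\in J).$$
If $\det C\neq0$ one may take $J=I$. For any $C$ one may add a label $i'$ for each $i\in I$, with $c_{j'i}=\de_{ij}$, $\om_i\cdot\om_j=0$, $\om_{i'}\cdot\om_j=d_i\de_{ij}$ and $\om_{i'}\cdot\om_{j'}=-d_ic_{ij}$. We write $\Gamma=\bigoplus_i\Z\al_i$ and $\Gamma_+=\bigoplus_i\Z_+\al_i$.

Let $v$ be an indeterminate and $v_i=v^{d_i}$. Scalars lie in $\Q(v^{1/D})$, where $D$ is a common denominator of the $\om_j\cdot\om_k$. The quantum $Q$-system is
\begin{equation}\label{sys}
v^{2\om_i\cdot\om_i}\,R_{i,n+1}R_{i,n-1}=R_{i,n}^2+v_i\prod_{j\in J\setminus\{i\}}R_{j,n}^{-c_{ji}}\qquad(i\in I,\ n\in\Z).
\end{equation}
The $R_{j,n}$ with $j\notin I$ are frozen monomials, specified below. Variables with the same $n$ commute (Lemma \ref{evol}).

\subsection{Initial data}

The quantum torus $\cT$ has a basis $X(\zeta)$, $\zeta\in P\oplus P$, with
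$$X(\zeta)X(\zeta')=v^{\langle\zeta,\zeta'\rangle}X(\zeta+\zeta'),\qquad
\langle(\mu,\nu),(\mu',\nu')\rangle=\mu\cdot\nu'-\nu\cdot\mu'.$$
A vector $\bm\in\Z^I$ is \emph{admissible} if $|m_i-m_j|\leq1$ whenever $c_{ij}\neq0$. In type $A_r$ these vectors are the Motzkin paths. The initial data attached to $\bm$ are
\begin{equation}\label{init}
R_{j,n}=X(\om_j,n\om_j)\qquad(j\in I,\ n\in\{m_j,m_j+1\}),
\end{equation}
and the same formula defines $R_{j,n}$ for $j\notin I$ and all $n$. These variables satisfy
$$R_{j,n}R_{k,n'}=v^{2(n'-n)\om_j\cdot\om_k}R_{k,n'}R_{j,n},$$
and the $X(\zeta)$ are exactly their Laurent monomials, normalized as in \cite{BZ}. We want to expand the solution of \eqref{sys} and \eqref{init} in the basis $X(\zeta)$. We write $\bm+N$ for $(m_i+N)_{i\in I}$.

\subsection{Commuting limit and type $A_r$}

At $v=1$ and for $J=I$, we get the $Q$-system of \cite{W}, with exchange matrix $\left(\begin{smallmatrix}0&-C\\C&0\end{smallmatrix}\right)$. In type $A_r$, with $J=I$ and $d_i=1$, the variables $v^{-i(r+1-i)/2}R_{i,n}$ satisfy the system of \cite{DF11}. The parameters used there are $q=v^{2/(r+1)}$ and $p=v^2$.

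\subsection{Mutations}

For $a\in\Z$ and $t\in\Z_+$, set
$$[a]_i=\frac{v_i^a-v_i^{-a}}{v_i-v_i^{-1}},\qquad \qb{a}{t}_i=\frac{[a]_i[a-1]_i\cdots[a-t+1]_i}{[t]_i!},$$
and let the binomial be $0$ for $t<0$. Let $\hT$ be the algebra of formal sums of the $X(\mu,\nu)$ in which $\mu$ ranges over finitely many sets $\mu_0-\Gamma_+$, with finitely many $\nu$ for each $\mu$.

For $i\in I$ and $k\in\Z$, put $y_{i,k}=-(\al_i,k\al_i)$, and define a map of $\hT$ term by term by
\begin{equation}\label{theta}
\theta_{i,k}X(\zeta)=\sum_{t\geq0}\qb{\langle\zeta,y_{i,k}\rangle/d_i}{t}_i\,X(\zeta+t\,y_{i,k}).
\end{equation}
This is conjugation by a quantum dilogarithm \cite{FG09}. It is multiplicative by the identity
$$\sum_{t+t'=n}v_i^{at'-a't}\qb{a}{t}_i\qb{a'}{t'}_i=\qb{a+a'}{n}_i\qquad(a,a'\in\Z)$$
of \cite[\S1.3.1]{Lu}. Being unitriangular, it is an automorphism of $\hT$.

An admissible $\bm$ defines two total orders on $I$, both unchanged by $\bm\mapsto\bm+1$:
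\begin{align*}
i\prec_Ej&\iff m_i>m_j,\ \text{ or }\ m_i=m_j\text{ and }i<j,\\
i\prec_Fj&\iff m_i<m_j,\ \text{ or }\ m_i=m_j\text{ and }i<j.
\end{align*}
With $i_1\prec_F\dots\prec_Fi_r$, let
$$\Theta_\bm=\theta_{i_1,m_{i_1}+1}\circ\dots\circ\theta_{i_r,m_{i_r}+1}.$$

\begin{lemma}\label{evol}
The equations \eqref{sys} with $n>m_i$ and the data \eqref{init} have a unique solution $(R_{i,n})_{n\geq m_i}$ in $\hT$. The factors on the right of \eqref{sys} commute, and for $N\geq0$,
$$R_{j,n}=\Theta_\bm\Theta_{\bm+1}\cdots\Theta_{\bm+N-1}X(\om_j,n\om_j)\qquad(n\in\{m_j+N,m_j+N+1\}).$$
\end{lemma}

\begin{proof}
Call an automorphism $\iota$ \emph{adapted} to an admissible $\bm'$ if $\iota X(\om_j,n\om_j)=R_{j,n}$ for $j\in I$, $n\in\{m'_j,m'_j+1\}$, and for $j\notin I$ and all $n$. The identity is adapted to $\bm$.

Suppose that $\iota$ is adapted to $\bm'$, and that raising $m'_i$ to $k=m'_i+1$ gives an admissible vector $\bm''$. Then $k\in\{m'_j,m'_j+1\}$ for every neighbor $j$ of $i$. We have
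$$\langle(\om_j,n\om_j),y_{i,k}\rangle=d_i\de_{ij}(n-k).$$
So $\theta_{i,k}$ fixes $X(\om_j,n\om_j)$ if $j\neq i$ or $n=k$. It sends $X(\om_i,(k+1)\om_i)$ to a sum of two monomials, and multiplying these out gives
$$v^{2\om_i\cdot\om_i}\,\theta_{i,k}\big(X(\om_i,(k+1)\om_i)\big)\,X(\om_i,(k-1)\om_i)
=X(\om_i,k\om_i)^2+v_i\prod_{j\neq i}X(\om_j,k\om_j)^{-c_{ji}}.$$
The factors on the right commute. Apply $\iota$. Since $R_{i,k-1}$ is invertible, equation \eqref{sys} at $(i,k)$ has the unique solution $R_{i,k+1}=\iota\theta_{i,k}X(\om_i,(k+1)\om_i)$. Thus $\iota\theta_{i,k}$ is adapted to $\bm''$.

Finally, raising the entries of $\bm$ one at a time in the order $\prec_F$ leads to $\bm+1$ through admissible vectors. Repeating this $N$ times proves the Lemma.
\end{proof}

We will see that this solution lies in $\cT$. It is therefore also the solution in the skew field of fractions of $\cT$.

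\section{Quantum system solution for $R_{i,n}$ via paths}

\subsection{Commutation relations for the weights}

Fix an admissible $\bm$ and a dominant weight $\la=\sum_{i\in I}\la_i\om_i$, $\la_i\in\Z_+$. Define linear maps $h:P\to P\oplus P$ and $y,z:\Gamma\to P\oplus P$, and a vector $g=g_\bm$, by
$$h\mu=(0,\mu),\qquad y\al_i=y_{i,m_i+1},\qquad z\al_i=-y_{i,m_i},\qquad g=\sum_{i\in I}\la_i\big(\om_i,(m_i+1)\om_i\big).$$
A superscript $+$ denotes the same objects for $\bm+1$. Then
\begin{equation}\label{shift}
y+z=-h\ \text{ on }\Gamma,\qquad y^+=2y+z,\qquad z^+=-y,\qquad g^+=g+h\la.
\end{equation}
Define bilinear forms $\ep,\ph$ on $\Gamma$ by
$$\ep(\al_i,\al_j)=\begin{cases}\al_i\cdot\al_j&\text{if }i\prec_Ej,\\ d_i&\text{if }i=j,\\0&\text{otherwise,}\end{cases}
\qquad
\ph(\al_i,\al_j)=\begin{cases}\al_i\cdot\al_j&\text{if }i\prec_Fj,\\ d_i&\text{if }i=j,\\0&\text{otherwise.}\end{cases}$$
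We have $\ep(\beta,\ga)+\ep(\ga,\beta)=\ph(\beta,\ga)+\ph(\ga,\beta)=\beta\cdot\ga$, so the form $A=\ph-\ep$ is skew-symmetric.

\begin{lemma}\label{pair}
For $\beta,\ga\in\Gamma$ and $\mu\in P$,
\begin{gather*}
\langle y\beta,y\ga\rangle=\langle z\beta,z\ga\rangle=A(\beta,\ga),\qquad
\langle y\beta,z\ga\rangle=\ep(\beta,\ga)+\ph(\ga,\beta),\\
\langle h\mu,y\beta\rangle=-\langle h\mu,z\beta\rangle=\mu\cdot\beta,\\
\langle g,y\beta\rangle=0,\qquad\langle g,z\beta\rangle=-\la\cdot\beta,\qquad\langle g,h\la\rangle=\la\cdot\la.
\end{gather*}
\end{lemma}

\begin{proof}
Admissibility gives $A(\al_i,\al_j)=(m_j-m_i)\,\al_i\cdot\al_j$. This is also the value of $\langle y\al_i,y\al_j\rangle$ and of $\langle z\al_i,z\al_j\rangle$. Next, $\langle y\al_i,z\al_j\rangle=(1+m_i-m_j)\,\al_i\cdot\al_j$. Hence $\langle y\beta,z\ga\rangle=\beta\cdot\ga-A(\beta,\ga)$, which is the stated value. The other formulas follow directly from the definitions.
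\end{proof}

\subsection{Partition functions}

Let $V$ be the irreducible integrable highest weight module of the quantum group of $C$, with highest weight $\la$, highest vector $|\la\rangle$ and weight spaces $V_\mu$. The generators $E_i,F_i$ act locally nilpotently, and $E_iF_j=F_jE_i$ for $i\neq j$. Their divided powers $E_i^{(a)}=E_i^a/[a]_i!$ and $F_i^{(b)}=F_i^b/[b]_i!$, taken to be $0$ for negative exponents, satisfy \cite[Corollary 3.1.9]{Lu}
\begin{equation}\label{EF}
E_i^{(a)}F_i^{(b)}=\sum_{t\geq0}\qb{a-b+\al_i\cdot\mu/d_i}{t}_iF_i^{(b-t)}E_i^{(a-t)}\qquad\text{on }V_\mu.
\end{equation}
For $\beta=\sum b_i\al_i$, let $E^{(\beta)}$ be the product of the $E_i^{(b_i)}$, written from left to right in the order $\prec_E$. Let $F^{(\beta)}$ be the product of the $F_i^{(b_i)}$, written in the order $\prec_F$.

\begin{defn}
A \emph{path} of length $N$ is a sequence $\pi=(\ga_0,\de_1,\ga_1,\dots,\de_N,\ga_N)$ in $\Gamma$ such that $\ga_0=\ga_N=0$, $\de_s-\ga_{s-1}\in\Gamma_+$ and $\de_s-\ga_s\in\Gamma_+$. Its \emph{amplitude} $c(\pi)$ is defined by
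$$E^{(\de_1-\ga_0)}F^{(\de_1-\ga_1)}\cdots E^{(\de_N-\ga_{N-1})}F^{(\de_N-\ga_N)}\,|\la\rangle=c(\pi)\,|\la\rangle.$$
Its \emph{weight} is the product, ordered from left to right,
$$w_\bm(\pi)=\prod_{s=1}^Nv^{\ep(\de_s,\ga_{s-1})-\ph(\ga_s,\de_s)+\la\cdot\ga_s}\,X(h\la+y\de_s)\,X(z\ga_s).$$
The \emph{partition function} is $W_N(\bm)=\sum_\pi c(\pi)w_\bm(\pi)$, with $W_0(\bm)=1$.
\end{defn}

We also define $c'(\pi)$ like $c(\pi)$, with each pair $E^{(\de_s-\ga_{s-1})}F^{(\de_s-\ga_s)}$ replaced by $F^{(\de_s-\ga_s)}E^{(\de_s-\ga_{s-1})}$, and set $W'_N(\bm)=\sum_\pi c'(\pi)w_\bm(\pi)$. Both sums are finite, by local nilpotency.

\subsection{Rearrangements}

We first show that $\Theta_\bm$ exchanges raising and lowering operators. Automorphisms of $\hT$ act on the second tensor factor.

\begin{lemma}\label{exch}
Let $\mu\in P$, $\beta\in\Gamma$ and $\zeta\in P\oplus P$ satisfy $\langle\zeta,y\al_i\rangle=\al_i\cdot\mu+\ep(\al_i,\beta)$ for all $i\in I$. Then, on $V_\mu$,
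$$\sum_{b\in\Gamma_+}E^{(b+\beta)}F^{(b)}\otimes X(\zeta+yb)=\Theta_\bm\Big(\sum_{b\in\Gamma_+}F^{(b)}E^{(b+\beta)}\otimes X(\zeta+yb)\Big).$$
\end{lemma}

\begin{proof}
Let $i_1\prec_F\dots\prec_Fi_r$. For $0\leq k\leq r$, put
$$O_k(b)=F_{i_1}^{(b_{i_1})}\cdots F_{i_k}^{(b_{i_k})}\,E^{(b+\beta)}\,F_{i_{k+1}}^{(b_{i_{k+1}})}\cdots F_{i_r}^{(b_{i_r})},\qquad
\Sigma_k=\sum_bO_k(b)\otimes X(\zeta+yb).$$
It suffices to prove that $\Sigma_{k-1}=\theta_{i,m_i+1}\Sigma_k$, where $i=i_k$.

Write $a=b+\beta$. In $O_{k-1}(b)$, move $F_i^{(b_i)}$ to the left until it meets $E_i^{(a_i)}$. The pair $E_i^{(a_i)}F_i^{(b_i)}$ then acts on vectors of weight
$$\mu+\sum_{j\succ_Ei}a_j\al_j-\sum_{j\succ_Fi}b_j\al_j.$$
Apply \eqref{EF} to this pair. The upper entry $n(b)$ of the binomials satisfies
$$d_i\,n(b)=\al_i\cdot\mu+\ep(\al_i,a)-\ph(\al_i,b)=\langle\zeta,y\al_i\rangle+A(b,\al_i)=\langle\zeta+yb,y\al_i\rangle.$$
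In particular $n(b-t\al_i)=n(b)$. Moving $F_i^{(b_i-t)}$ past the remaining $E_j$, we get
$$O_{k-1}(b)=\sum_{t\geq0}\qb{n(b)}{t}_iO_k(b-t\al_i).$$
With $b'=b-t\al_i$, this gives
$$\Sigma_{k-1}=\sum_{b'}O_k(b')\otimes\sum_{t\geq0}\qb{n(b')}{t}_iX(\zeta+yb'+t\,y\al_i),$$
which is $\theta_{i,m_i+1}\Sigma_k$ by \eqref{theta}.
\end{proof}

The weights $w_\bm$ are chosen so that this exchange can be made at all $N$ time steps at once.

\begin{lemma}\label{stepone}
$W_N(\bm)=\Theta_\bm\big(W'_N(\bm)\big)$.
\end{lemma}

\begin{proof}
Define linear maps $L,M:\Gamma\to P\oplus P$ by
$$L\ga=-h\Big(\sum_{i\in I}d_i^{-1}\ep(\al_i,\ga)\,\om_i\Big),\qquad M=z-L.$$
The numbers $d_i^{-1}\ep(\al_i,\ga)$ are integers. By Lemma \ref{pair},
\begin{equation}\label{LM}
\langle L\ga,y\de\rangle=-\ep(\de,\ga),\qquad\langle y\de,M\ga\rangle=\ph(\ga,\de).
\end{equation}
In $w_\bm(\pi)$, write each $X(z\ga_s)$ as a power of $v$ times $X(M\ga_s)X(L\ga_s)$. Then merge each group $X(L\ga_{s-1})X(h\la+y\de_s)X(M\ga_s)$ into one monomial. By \eqref{LM}, the powers of $v$ that depend on $\de_s$ cancel. Hence
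$$w_\bm(\pi)=v^\kappa\prod_{s=1}^NX(L\ga_{s-1}+h\la+y\de_s+M\ga_s),$$
where $\kappa$ does not depend on the $\de_s$.

Fix all the $\ga_s$ and sum over the $\de_s$. The resulting part of $W_N(\bm)$ is $v^\kappa$ times the action on $|\la\rangle$ of a product of $N$ operators
$$\sum_\de E^{(\de-\ga)}F^{(\de-\ga')}\otimes X(L\ga+h\la+y\de+M\ga'),\qquad(\ga,\ga')=(\ga_{s-1},\ga_s),$$
each acting on $V_{\la-\ga'}$. The same holds for $W'_N(\bm)$, with $E$ and $F$ exchanged.

The displayed operator is the left side of Lemma \ref{exch}, with $\mu=\la-\ga'$, $\beta=\ga'-\ga$, $b=\de-\ga'$ and $\zeta=L\ga+h\la+y\ga'+M\ga'$. The hypothesis of that Lemma holds, since
\begin{align*}
\langle\zeta,y\al_i\rangle&=-\ep(\al_i,\ga)+\la\cdot\al_i+A(\ga',\al_i)-\ph(\ga',\al_i)\\
&=\la\cdot\al_i-\ep(\al_i,\ga)-\ep(\ga',\al_i)\\
&=\al_i\cdot(\la-\ga')+\ep(\al_i,\ga'-\ga).
\end{align*}
As $\Theta_\bm$ is multiplicative, we may apply Lemma \ref{exch} to each of the $N$ factors. Summing over the $\ga_s$ finishes the proof.
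\end{proof}

The second rearrangement regroups the factors, which shortens the paths and shifts the initial data.

\begin{lemma}\label{steptwo}
For $N\geq1$, we have $W'_N(\bm)=X(h\la)\,W_{N-1}(\bm+1)$.
\end{lemma}

\begin{proof}
Put $\eta_s=\ga_{s-1}+\ga_s-\de_s$. The operator defining $c'(\pi)$ becomes
$$\prod_{s=1}^NF^{(\ga_{s-1}-\eta_s)}E^{(\ga_s-\eta_s)}.$$
Its first factor is $F^{(-\eta_1)}$ and its last is $E^{(-\eta_N)}$. Since $\la$ is the highest weight, $c'(\pi)=0$ unless $\eta_1=\eta_N=0$. The paths with $\eta_1=\eta_N=0$ are in bijection with the paths
$$\pi^+=(\eta_1,\ga_1,\eta_2,\dots,\ga_{N-1},\eta_N)$$
of length $N-1$, and $c'(\pi)=c(\pi^+)$. It remains to show that $w_\bm(\pi)=X(h\la)w_{\bm+1}(\pi^+)$.

Let $\de=\ga+\ga'-\eta$. By Lemma \ref{pair}, $X(h\la+y\de)=v^{e}X(y\ga)X(h\la-y\eta)X(y\ga')$, where
$$e=\la\cdot\ga-\la\cdot\ga'+A(\ga,\eta)+A(\eta,\ga')-A(\ga,\ga').$$
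Expand $\ep(\de,\ga)-\ph(\ga',\de)+e$, using $A=\ph-\ep$ and the skew-symmetry of $A$:
\begin{align*}
\ep(\ga',\ga)-\ph(\ga',\ga)-A(\ga,\ga')&=0,\\
-\ep(\eta,\ga)+A(\ga,\eta)&=-\ph(\eta,\ga),\\
\ph(\ga',\eta)+A(\eta,\ga')&=\ep(\ga',\eta).
\end{align*}
With $\chi(\ga)=\la\cdot\ga+\frac12\ga\cdot\ga$, we obtain
$$\ep(\de,\ga)-\ph(\ga',\de)+e=\ep(\ga',\eta)-\ph(\eta,\ga)+\chi(\ga)-\chi(\ga').$$

Substitute this in each factor of $w_\bm(\pi)$. The terms $\chi$ telescope to $0$. By \eqref{shift}, we have $X(y\ga_s)X(z\ga_s)X(y\ga_s)=X(y^+\ga_s)$ and $-y\eta_s=z^+\eta_s$. Therefore
$$w_\bm(\pi)=X(h\la)\prod_{s=1}^{N-1}v^{\ep(\ga_s,\eta_s)-\ph(\eta_{s+1},\ga_s)+\la\cdot\ga_s}\,X(y^+\ga_s)\,X(h\la+z^+\eta_{s+1}).$$
Finally, Lemma \ref{pair} for $\bm+1$ gives
$$v^{\la\cdot\ga}X(y^+\ga)X(h\la+z^+\eta)=v^{\la\cdot\eta}X(h\la+y^+\ga)X(z^+\eta).$$
So the product over $s$ is $w_{\bm+1}(\pi^+)$.
\end{proof}

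\subsection{The main Theorem}

For a path $\pi$ of length $N$, define the monomial
$$X_\pi=X\Big(g+Nh\la+y\big(\textstyle\sum_s\de_s\big)+z\big(\sum_s\ga_s\big)\Big)$$
and the integer
\begin{equation}\label{Omega}
\begin{split}
\Omega(\pi)={}&\sum_s(2s-N-1)\,\la\cdot\de_s-\sum_s(2s-N)\,\la\cdot\ga_s+\sum_{s<t}\big(A(\de_s,\de_t)+A(\ga_s,\ga_t)\big)\\
&+\sum_{s,t}\big(\sgn(t-s+1)\,\ep(\de_s,\ga_t)+\sgn(t-s)\,\ph(\ga_t,\de_s)\big).
\end{split}
\end{equation}
Here $s,t\in[1,N]$ and $\sgn(0)=0$. Put $\zeta_{2s-1}=h\la+y\de_s$ and $\zeta_{2s}=z\ga_s$. Expanding by Lemma \ref{pair} shows that
\begin{equation}\label{Omegatwo}
\Omega(\pi)=\sum_{1\leq p<p'\leq2N-1}\langle\zeta_p,\zeta_{p'}\rangle+\sum_s\big(\ep(\de_s,\ga_{s-1})-\ph(\ga_s,\de_s)\big).
\end{equation}

\begin{thm}\label{main}
Let $C$ be any symmetrizable generalized Cartan matrix, $\bm$ any admissible vector, $i\in I$ and $N\geq0$. The solution of the quantum $Q$-system with initial data \eqref{init} satisfies
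\begin{equation}\label{formula}
R_{i,m_i+1+N}=\sum_\pi c(\pi)\,v^{\Omega(\pi)}\,X_\pi,
\end{equation}
where $\la=\om_i$ and the finite sum is over paths of length $N$. For a general dominant $\la$, the same sum is the normalized cluster monomial proportional to $\prod_iR_{i,m_i+1+N}^{\la_i}$.

The variable $R_{i,m_i-N}$ is given by the right side of \eqref{formula} for the vector $(-m_j-1)_{j\in I}$, with each $X(\mu,\nu)$ replaced by $X(\mu,-\nu)$.
\end{thm}

\begin{proof}
By Lemma \ref{evol}, the cluster monomial is $\Theta_\bm\cdots\Theta_{\bm+N-1}X(g+Nh\la)$. We claim that, for all admissible $\bm$,
\begin{equation}\label{claim}
\Theta_\bm\cdots\Theta_{\bm+N-1}X(g+Nh\la)=v^{-N\la\cdot\la}X(g)\,W_N(\bm).
\end{equation}
This is clear for $N=0$. Let $N\geq1$. Since $\langle g,y\al_j\rangle=0$ for all $j$, the automorphism $\Theta_\bm$ fixes $X(g)$. By Lemmas \ref{stepone} and \ref{steptwo}, the right side of \eqref{claim} equals
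$$\Theta_\bm\big(v^{-N\la\cdot\la}X(g)X(h\la)W_{N-1}(\bm+1)\big)=\Theta_\bm\big(v^{-(N-1)\la\cdot\la}X(g^+)W_{N-1}(\bm+1)\big).$$
As $g^++(N-1)h\la=g+Nh\la$, the claim follows by induction on $N$.

Next, $\langle g,\sum_p\zeta_p\rangle=N\la\cdot\la-\sum_s\la\cdot\ga_s$. Together with \eqref{Omegatwo}, this gives
$$v^{-N\la\cdot\la}X(g)\,w_\bm(\pi)=v^{\Omega(\pi)}X_\pi,$$
which proves \eqref{formula}.

For the last statement, the linear map $\tau X(\mu,\nu)=X(\mu,-\nu)$ is an anti-automorphism of $\cT$. Let $R^*$ be the forward solution for $m^*_j=-m_j-1$. The elements $\tau R^*_{j,-n}$, $n\leq m_j+1$, take the values \eqref{init}. Applying $\tau$ to the equations for $R^*$ shows that they satisfy \eqref{sys} for $n\leq m_i$. Hence $R_{i,m_i-N}=\tau R^*_{i,m_i^*+1+N}$.
\end{proof}

\begin{example}
For $A_1$, $\la=\om_1$ and $N=2$, five paths have non-zero amplitude. In units of $\al_1$, the triples $(\de_1,\ga_1,\de_2)$ are $(0,0,0)$, $(1,0,0)$, $(0,0,1)$, $(1,0,1)$, $(1,1,1)$. All have amplitude $1$, and $\Omega=0,-1,1,0,0$ respectively.
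\end{example}

\begin{example}
Let $I=\{i,j\}$, $m_j=m_i-1$, $\la=\om_i$ and $N=1$. Then $\Omega=0$. The contributing paths are $\de_1=0$, with amplitude $1$, and $\de_1=\al_i+t\al_j$. For the latter, the operator $E_iE_j^{(t)}F_j^{(t)}F_i$ gives the amplitude $\qb{-c_{ji}}{t}_j$.
\end{example}

\subsection{Positivity}

We use the following theorem of Kang and Kashiwara \cite[Theorems 4.5 and 6.2]{KK}, valid for every symmetrizable $C$. Let $\mathcal R^\la(\beta)$, $\beta\in\Gamma_+$, be the cyclotomic quiver Hecke algebras over $\Q$. Their $i$-induction and $i$-restriction functors preserve finitely generated graded projective modules. The direct sum of the Grothendieck groups of these modules is isomorphic to the $\Z[v^{\pm1}]$-form of $V$. Under this isomorphism, $v$ is the grading shift, $|\la\rangle$ is the class of $\mathcal R^\la(0)=\Q$, and $F_i,E_i$ are given by the two functors, up to a shift depending on $i$ and $\beta$.

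\begin{lemma}\label{amp}
For every path $\pi$, we have $c(\pi)\in\Z_+[v,v^{-1}]$.
\end{lemma}

\begin{proof}
The nil-Hecke algebra on $a$ strands of color $i$ acts on the $a$-th power of each of the two functors. It is a graded matrix algebra of size $a!$ over its center. So each $a$-th power is a direct sum of shifted copies of a single summand, with graded multiplicity $[a]_i!$ up to a power of $v$ (see \cite{KL,Ro}). Thus $E_i^{(a)}$ and $F_i^{(a)}$ send the class of a graded projective module to the class of a graded projective module. It follows that $c(\pi)|\la\rangle$ is the class of a finite-dimensional graded vector space, whose graded dimension is $c(\pi)$.
\end{proof}

Hence no cancellation occurs in \eqref{formula}, and we obtain:

\begin{cor}\label{pos}
For every symmetrizable generalized Cartan matrix, each $R_{i,n}$, $i\in I$, $n\in\Z$, is a linear combination of normalized Laurent monomials in any admissible initial data, with coefficients in $\Z_+[v,v^{-1}]$. In particular, this holds for the twisted quantum $Q$-systems of types $A_{2r-1}^{(2)}$, $D_{r+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$.
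\end{cor}

\section{Explicit expressions in type $A_r$}

We now take $C$ of type $A_r$ with $d_i=1$, and drop the index on binomials. We set $\sigma_i=m_i-m_{i+1}$ for $1\leq i<r$. Then $i\prec_Ei+1$ exactly when $\sigma_i\geq0$, and $i\prec_Fi+1$ exactly when $\sigma_i\leq0$.

\subsection{Arbitrary nodes}

Fix $k\in[1,r]$, and consider Young diagrams inside the rectangle with $k$ rows and $r+1-k$ columns. Give the box in row $a$ and column $b$ the color $k+b-a$. We identify a diagram with the sum of the roots $\al_i$ over the colors $i$ of its boxes.

Let $\ga\subseteq\de$ be diagrams such that the boxes of $\de/\ga$ have distinct colors. We call $\de/\ga$ an \emph{up strip} if any two adjacent boxes in it, of colors $i$ and $i+1$, lie in a row when $\sigma_i\geq0$ and in a column when $\sigma_i=-1$. We call it a \emph{down strip} if they lie in a row when $\sigma_i=1$ and in a column when $\sigma_i\leq0$. For $\bm=0$, these are the horizontal and the vertical strips respectively.

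\begin{thm}\label{typeA}
For every Motzkin path $\bm$, every $k\in[1,r]$ and $N\geq0$,
$$R_{k,m_k+1+N}=\sum_\pi v^{\Omega(\pi)}X_\pi,$$
where $\la=\om_k$. The sum is over the sequences of diagrams
$$\emptyset=\ga_0\subseteq\de_1\supseteq\ga_1\subseteq\dots\subseteq\de_N\supseteq\ga_N=\emptyset$$
in which each $\de_s/\ga_{s-1}$ is an up strip and each $\de_s/\ga_s$ is a down strip.
\end{thm}

\begin{proof}
The module $V$ is minuscule. It has a basis indexed by the diagrams $\ga$, of weights $\om_k-\ga$. In this basis $F_i$ adds and $E_i$ removes a box of color $i$, with coefficient $1$, and the result is $0$ if this is impossible. Moreover $E_i^2=F_i^2=0$.

So $E^{(\de-\ga)}$ sends $\de$ to $\ga$ or to $0$. It sends $\de$ to $\ga$ exactly when the boxes of $\de/\ga$ have distinct colors and can be removed in decreasing order for $\prec_E$. This order matters only for adjacent boxes. If boxes of colors $i,i+1$ are adjacent in a row, the box $i+1$ must be removed first. If they are adjacent in a column, the box $i$ must be removed first. The condition is therefore that $\de/\ga$ be an up strip.

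In the same way, $F^{(\de-\ga)}$ sends $\ga$ to $\de$ if $\de/\ga$ is a down strip, and to $0$ otherwise. Thus $c(\pi)=1$ on the sequences described and $c(\pi)=0$ on all other paths. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}\label{nonprod}
Take $r=3$, $\bm=0$, $k=2$, $N=5$. Consider the monomial of $R_{2,6}$ given by
$$\textstyle\sum_s\de_s=2\al_1+5\al_2+2\al_3,\qquad\sum_s\ga_s=\al_1+3\al_2+\al_3.$$
Write diagrams by their row lengths, omit $\ga_0$ and $\ga_N$, and set
\begin{align*}
\pi_1&=(1,1,21,21,21,1,1),&\pi_2&=(2,2,21,11,11,1,1),\\
\pi_3&=(2,2,2,1,11,11,11),&\pi_4&=(1,1,2,2,21,11,11).
\end{align*}
Let $\pi'_2,\pi'_4$ be $\pi_2,\pi_4$ with $21$ replaced by $22$. A diagram $\ga_s$ must be a row if $\ga_{s-1}=\emptyset$, and a column if $\ga_{s+1}=\emptyset$. This leaves $14$ paths:
$$\begin{array}{l|l}
\text{path}&\Omega\\\hline
(\pi_j,\emptyset,1),\ j=1,2,3,4&-1,\,-3,\,-1,\,1\\
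(1,\emptyset,\pi_j),\ j=1,2,3,4&1,\,-1,\,1,\,3\\
(\pi'_j,\emptyset,\emptyset),\ j=2,4&-3,\,-1\\
(\emptyset,\emptyset,\pi'_j),\ j=2,4&1,\,3\\
(2,2,21,11,11,\emptyset,1,1,1)&-1\\
(1,1,1,\emptyset,2,2,21,11,11)&1
\end{array}$$
The coefficient is $2v^3+5v+5v^{-1}+2v^{-3}$. It is not monic, so it is not a power of $v$ times a product of quantum multinomials.
\end{example}

\subsection{Quantum multinomial expressions at the first node}

For $k=1$ the sum can be carried out. Put $\sigma_0=\sigma_r=1$, and define
\begin{gather*}
K_1(\rho,u,\rho')=\qb{u+\rho-1}{u}\qb{u+\rho}{\rho'},\qquad
K_0(\rho,u,\rho')=\qb{u+\rho-1}{u}\qb{u}{\rho'},\\
K_{-1}(\rho,u,\rho')=\qb{u-\rho'+\rho-1}{u-\rho'}\qb{u-1}{\rho'}.
\end{gather*}

\begin{thm}\label{first}
For $N\geq1$ and $\la=\om_1$,
$$R_{1,m_1+1+N}=\sum\ \prod_{i=0}^rK_{\sigma_i}(\rho_i,u_i,\rho_{i+1})\ X\Big(g+Nh\la+\sum_{i=1}^r\big(e_i\,y\al_i+f_i\,z\al_i\big)\Big).$$
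The sum is over $\rho_1,\dots,\rho_r,u_0,\dots,u_r\in\Z_+$ with $u_0+\dots+u_r=N-1$. Here $\rho_0=1$, $\rho_{r+1}=0$, $f_i=u_i+\dots+u_r$ and $e_i=f_i+\rho_i$.
\end{thm}

\begin{proof}
\emph{Encoding by words.} The diagrams are single rows. Assign to the positions $1,2,\dots,2N-1$ the heights $|\de_1|,|\ga_1|,\dots,|\de_N|$. An \emph{$i$-run} is a maximal interval of positions of height at least $i$. It begins and ends at odd positions. Let $\rho_i$ be the number of $i$-runs, and $u_i$ the number of even positions of height $i$. Then $\sum\de_s=\sum e_i\al_i$ and $\sum\ga_s=\sum f_i\al_i$.

For $0\leq i\leq r$, form a word $w_i$ by reading from left to right. Write $\sa$ for each even position of height $i$, write $\sbb$ for each $(i+1)$-run, and put a separator $\sep$ between consecutive $i$-runs. Within an $i$-run, each gap left by the letters $\sa$ is either one $(i+1)$-run or one odd position of height $i$. So the words $w_i$ determine the path.

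Given the numbers $\rho_i,u_i$, the words can be chosen independently, subject to three rules:
\begin{itemize}
\item no two letters $\sbb$ are adjacent;
\item if $\sigma_i\leq0$, every $\sbb$ is immediately followed by an $\sa$;
\item if $\sigma_i=-1$, every $\sbb$ is also immediately preceded by an $\sa$.
\end{itemize}
The last two rules are the conditions for down strips and up strips.

\emph{The exponent.} For functions $x,x'$ of the position, let $[x,x']=\sum_{p,p'}\sgn(p'-p)x(p)x'(p')$. Let $B_i$ equal $(-1)^{p-1}$ on the $i$-runs and $0$ elsewhere. Let $U_i$ be the indicator of the even positions of height $i$, and let $\mu_i=\la-\al_1-\dots-\al_i$. By \eqref{shift},
$$\zeta_p=B_0(p)\,h\la+\sum_{i=1}^rB_i(p)\,y\al_i+\sum_{i=0}^rU_i(p)\,h\mu_i.$$
The sum of $B_i$ over one $i$-run is $1$. The sum of $\sgn(p'-p)B_i(p)$ over the positions $p$ of an $i$-run containing $p'$ is $0$. In particular $[B_0,x]=0$ for all $x$. Up to skew-symmetry, the only non-zero pairings among the $y\al_i$ and $h\mu_j$ are
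$$\langle y\al_i,h\mu_i\rangle=\langle h\mu_i,y\al_{i+1}\rangle=1,\qquad\langle y\al_i,y\al_{i+1}\rangle=\sigma_i.$$
So the first sum in \eqref{Omegatwo} equals
$$\sum_{i=0}^r\big([B_i,U_i]+[U_i,B_{i+1}]+\sigma_i[B_i,B_{i+1}]\big).$$

In the second sum of \eqref{Omegatwo}, the diagonal terms of $\ep$ and $\ph$ cancel. The edge $(i,i+1)$ contributes $-f_{i+1}$ through $\ep$ if $\sigma_i\geq0$, and $-e_{i+1}$ otherwise. It contributes $e_{i+1}$ through $-\ph$ if $\sigma_i\leq0$, and $f_{i+1}$ otherwise. Its total is $\rho_{i+1}$ if $\sigma_i=0$, and $0$ otherwise.

For two letters $\mathsf x,\mathsf x'$, let $\{\mathsf x,\mathsf x'\}$ be the number of pairs in a word with $\mathsf x$ before $\mathsf x'$, minus the number with $\mathsf x'$ before $\mathsf x$. We have shown that $\Omega=\sum_i\Omega_i$, where
$$\Omega_i=\{\sep,\sa\}+\{\sa,\sbb\}+\sigma_i\{\sep,\sbb\}+\de_{\sigma_i,0}\,\rho_{i+1}$$
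is computed in $w_i$ alone.

\emph{Summation.} Write $(\rho,u,\rho')=(\rho_i,u_i,\rho_{i+1})$. We show that $\sum_{w_i}v^{\Omega_i}=K_{\sigma_i}(\rho,u,\rho')$. If $\rho=0$, both sides are $1$ for $u=\rho'=0$ and vanish otherwise, so let $\rho\geq1$.

We use three standard facts. The sum of $v^{\{\mathsf x,\mathsf x'\}}$ over words with $n$ letters $\mathsf x$ and $n'$ letters $\mathsf x'$ is $\qb{n+n'}{n}$. The elementary symmetric polynomial of degree $t$ in the $n$ variables $v^{2j-n-1}$, $j\in[1,n]$, is $\qb nt$. The complete symmetric polynomial of degree $t$ in the same variables is $\qb{n+t-1}{t}$.

If $\sigma_i=1$, the subword in $\sep,\sa$ gives $\qb{u+\rho-1}{u}$. The letters $\sbb$ occupy distinct gaps among its $u+\rho$ gaps. A letter in the $j$-th gap contributes $2j-(u+\rho)-1$, which gives $\qb{u+\rho}{\rho'}$.

If $\sigma_i=0$, the subword in $\sep,\sa$ gives the same first factor. A letter $\sbb$ just before the $j$-th $\sa$ contributes $2j-u-1$, including its share of the term $\rho_{i+1}$. This gives $\qb{u}{\rho'}$.

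If $\sigma_i=-1$, fuse each $\sbb$ with the $\sa$ that follows it, and call the other $u-\rho'$ letters $\sa$ free. Then $\{\sep,\sa\}-\{\sep,\sbb\}$ counts only pairs with a free $\sa$. So the subword of separators and free letters gives $\qb{u-\rho'+\rho-1}{u-\rho'}$. Any number of fused pairs may follow the $j$-th free $\sa$, each contributing $2j-(u-\rho')-1$ to $\{\sa,\sbb\}$. This gives $\qb{u-1}{\rho'}$, and the Theorem follows from Theorem \ref{typeA}.
\end{proof}

Setting $\ell_1=u_0+1-\rho_1$, $\ell_{2i}=\rho_i$ and $\ell_{2i+1}=u_i-\rho_{i+1}$ for $i\geq1$, we recognize the products of \cite[Theorem 3.12]{DF11}, written with symmetric binomials and normalized monomials. When $m_{i+1}=m_i-1$, the range $\ell_{2i+1}\in\Z_+$ printed there must be extended to negative values. For instance, the term $\rho_1=\rho_2=1$ for $\bm=(1,0)$ and $N=1$ has $\ell_3=-1$.

\end{document}
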